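\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref,cleveref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\gw}{gw}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\id}{\mathrm{id}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQalg}{\overline{\QQ}}

\title{A Minimax Proof of the Galois Width Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Duff showed that the least $d$ for which an algebraic number can be reached by solving equations of degree at most $d$ is the \emph{Galois width} of its Galois group. We give a short proof, which builds the optimal subgroup chain greedily and obtains the lower bound from a single minimal polynomial. The same approach yields the composition factor formula and the monotonicity of the Galois width.
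\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

An equation of high degree can sometimes be solved through a sequence of equations of lower degree. To measure how far such a reduction can go, Duff~\cite{duff} introduced the \emph{Galois width}. For an algebraic number $\alpha$, the width $\gw(\alpha)$ is defined by towers of fields, and for a finite group $G$, the width $\gw(G)$ is defined by chains of subgroups. His main result~\cite[Theorem 2]{duff} is that $\gw(\alpha)=\gw(G)$ when $G$ is the Galois group of the minimal polynomial of $\alpha$. He also expresses $\gw(G)$ through the composition factors of $G$, and shows that it is monotone under inclusion~\cite[Theorems 3 and 4]{duff}. These results have since been applied to computer vision~\cite{issac} and certified monodromy computation~\cite{duff-lee}.

Our aim is to prove all three more simply. The difficulty in the main theorem is that a tower reaching $\alpha$ may leave the splitting field, and may also miss the other roots. The proof in~\cite{duff} repairs both defects. It passes to the Galois closure of the tower, pushes the resulting subgroup chain down to a quotient, and then appends composita with conjugate towers until the whole splitting field is reached. Enlarging the tower is also the usual method for solvability by radicals, as in the recent exposition~\cite{khovanskii26}.

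We leave the tower as it is. To build a chain in $G$ with all indices at most $d$, it is enough that every nontrivial subgroup $K\le G$ have a proper subgroup of index at most $d$. The stabilizer of the first element of the tower that $K$ moves is such a subgroup. This is the entire argument for \Cref{thm:main}, and it involves no composita and no Galois group other than $G$.

\Cref{sec:width} gives this proof, followed by the composition factor formula (\Cref{thm:formula}) and monotonicity (\Cref{cor:monotone}). In~\cite{duff}, the former rests on stabilizer chains and a splitting property for normal subgroups, and the latter on a double induction and a theorem of Kov\'acs and Praeger~\cite{kp}. We need none of these, and we recover the splitting property as a consequence. \Cref{sec:solving} illustrates the results on polynomial systems.

Several earlier works are close to ours. The model of computation goes back to Nist\'er, Hartley, and Stew\'enius~\cite{nhs}. For the variant in which radicals are free, Khovanskii gave a criterion in terms of the nonabelian composition factors; see~\cite[Theorem 5]{bk}. Groups whose composition factors embed in $S_d$ also appear in Luks's work on graph isomorphism~\cite{luks}. Two ingredients of our proof are classical. Looking at the first step where a symmetry is lost is the pattern of Ruffini's argument for the quintic (see~\cite{garsia,skopenkov} for modern accounts). The observation that a relative minimal polynomial has its coefficients in the splitting field is the one behind the theorem on natural irrationalities. What we add is the dual description~\eqref{eq:dual} of the Galois width, which makes these two ideas sufficient. We have not seen this description stated, although it is elementary and may be known to group theorists.

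\section{Galois Width and Its Dual}\label{sec:width}

\subsection{Preliminaries}\label{subsec:prelims}

All groups are finite, and a maximum over the empty set is taken to be $1$. Apart from elementary group theory, we use only three textbook facts about the splitting field $\EE\subset\QQalg$ of an irreducible $f\in\QQ[x]$. They are the Galois correspondence, the transitivity of $\Gal(\EE/\QQ)$ on the roots of $f$, and normality: the minimal polynomial over $\QQ$ of any element of $\EE$ splits in $\EE$.

\begin{definition}\label{def:dual}
For a nontrivial group $K$, let $\nu(K)$ be the least index of a proper subgroup of $K$. For any group $G$, set
\begin{equation}\label{eq:dual}
w(G)=\max_{\id\ne K\le G}\nu(K).
\end{equation}
\end{definition}

If $K$ moves a point in some action, the stabilizer of that point is a proper subgroup whose index is the size of the orbit. Hence
\begin{equation}\label{eq:orbit}
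K\text{ acts nontrivially on a set of size at most }d
\quad\Longrightarrow\quad \nu(K)\le d.
\end{equation}

\subsection{Towers and Chains}\label{subsec:model}

We recall the two notions of width from~\cite{duff}.

\begin{definition}\label{def:number}
An \emph{algorithm} for $\alpha\in\QQalg$ is a tower of number fields
\begin{equation}\label{eq:tower}
\QQ=\FF_0\subset\FF_1\subset\cdots\subset\FF_m\ni\alpha .
\end{equation}
Its \emph{cost} is $\max_i\,[\FF_i:\FF_{i-1}]$, and $\gw(\alpha)$ is the least cost of an algorithm for $\alpha$.
\end{definition}

\begin{definition}\label{def:group}
A \emph{chain} in a group $G$ is a sequence of subgroups
\begin{equation}\label{eq:chain}
G=H_0\ge H_1\ge\cdots\ge H_m=\id .
\end{equation}
Its \emph{cost} is $\max_i\,[H_{i-1}:H_i]$, and $\gw(G)$ is the least cost of a chain in $G$.
\end{definition}

Only unrefinable strict chains are allowed in~\cite{duff}. The minimum is the same, since neither deleting repetitions nor inserting subgroups can raise the cost.

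\begin{lemma}\label{lem:greedy}
For any group $G$, we have $\gw(G)\le w(G)$.
\end{lemma}
\begin{proof}
Start from $H_0=G$. As long as $H_i\ne\id$, choose a proper subgroup $H_{i+1}<H_i$ of index $\nu(H_i)\le w(G)$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[{\cite[Theorem 2]{duff}}]\label{thm:main}
Let $\alpha$ be a root of an irreducible polynomial $f\in\QQ[x]$, let $\EE$ be the splitting field of $f$, and let $G=\Gal(\EE/\QQ)$. Then
\[
\gw(\alpha)=\gw(G).
\]
\end{theorem}

\begin{proof}
We show that $\gw(\alpha)\le\gw(G)\le w(G)\le\gw(\alpha)$. The first inequality holds because the fixed fields of a chain in $G$ form an algorithm for $\alpha$ of the same cost. The second is \Cref{lem:greedy}.

For the third, take an algorithm~\eqref{eq:tower} of cost $d$ and a nontrivial subgroup $K\le G$. We must show that $\nu(K)\le d$. Since $K$ moves some root of $f$ and $G$ is transitive on the roots, we may replace $K$ by a conjugate and assume that $K$ moves $\alpha$. So there is a least $i$ such that $K$ moves some $\beta\in\EE\cap\FF_i$, and $i\ge1$ because $K$ fixes $\QQ$.

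Let $p$ be the monic minimal polynomial of $\beta$ over $\FF_{i-1}$, so that $\deg p\le d$. It divides the minimal polynomial of $\beta$ over $\QQ$, so all its roots lie in $\EE$. Its coefficients therefore lie in $\EE\cap\FF_{i-1}$, and $K$ fixes them by the choice of $i$. Thus $K$ permutes the roots of $p$, and it moves the root $\beta$. By~\eqref{eq:orbit}, $\nu(K)\le d$.
\end{proof}

\begin{remark}\label{rem:base}
The proof is unchanged if $\QQ$ is replaced by any field, provided that $f$ is separable. The steps of the tower may then be arbitrary finite extensions inside a fixed algebraic closure, separable or not.
\end{remark}

\subsection{Composition Factors and Monotonicity}\label{subsec:properties}

For Galois groups, the preceding proof also shows that $\gw(G)=w(G)$, so the greedy chain of \Cref{lem:greedy} is optimal. A second cycle of three inequalities gives this equality for every finite group, together with the formula of~\cite[Theorem 3]{duff}. We write $\mu(S)$ for the least size of a set on which a group $S$ acts faithfully.

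\begin{theorem}\label{thm:formula}
Let $G=N_0\rhd N_1\rhd\cdots\rhd N_n=\id$ be a composition series of a finite group. Then
\[
\gw(G)=w(G)=\max_{0\le j<n}\mu(N_j/N_{j+1}).
\]
\end{theorem}

\begin{proof}
Call the maximum on the right $M$. By \Cref{lem:greedy}, it suffices to show that $w(G)\le M\le\gw(G)$.

Given a nontrivial $K\le G$, take the largest $j$ with $K\le N_j$. Then $j<n$, and $K$ has nontrivial image in $N_j/N_{j+1}$, which acts faithfully on at most $M$ points. By~\eqref{eq:orbit}, $\nu(K)\le M$. Hence $w(G)\le M$.

Now take a chain~\eqref{eq:chain} and a factor $S=N_j/N_{j+1}$, with quotient map $\varphi:N_j\to S$. Put $B_i=H_i\cap N_j$. Since $\varphi(B_0)=S$ and $\varphi(B_m)=\id$, there is a least $i\ge 1$ with $\varphi(B_i)\ne S$. The action of $S$ on the cosets of $\varphi(B_i)$ is nontrivial, and therefore faithful, as $S$ is simple. Thus
\[
\mu(S)\le[\varphi(B_{i-1}):\varphi(B_i)]\le[B_{i-1}:B_i]\le[H_{i-1}:H_i],
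\]
where the last two inequalities hold because the coset space $B_{i-1}/B_i$ maps onto $\varphi(B_{i-1})/\varphi(B_i)$ and injects into $H_{i-1}/H_i$. Hence $M\le\gw(G)$.
\end{proof}

Monotonicity and the splitting property~\cite[Theorem 4 and Proposition 3]{duff} can be read off from the two expressions for $\gw(G)$.

\begin{corollary}\label{cor:monotone}
For any subgroup $H\le G$ and any normal subgroup $N\unlhd G$,
\[
\gw(H)\le\gw(G)\qquad\text{and}\qquad \gw(G)=\max\bigl(\gw(N),\gw(G/N)\bigr).
\]
\end{corollary}
\begin{proof}
Every subgroup of $H$ is a subgroup of $G$, so $w(H)\le w(G)$. For the second statement, apply \Cref{thm:formula} to a composition series through $N$.
\end{proof}

\section{Solving Polynomial Systems}\label{sec:solving}

A parametrized system of equations is modeled in~\cite{duff} by a branched cover $\pi:X\dashrightarrow Z$ of irreducible complex varieties. Its monodromy group $\Gal(\pi)$ is the Galois group of the normal closure of $\CC(X)/\CC(Z)$, and $\gw(\pi)$ is defined there as $\gw(\Gal(\pi))$. Applying \Cref{rem:base} to a primitive element of this extension shows that $\gw(\pi)$ is also the least cost of a tower over $\CC(Z)$ whose last field contains $\CC(X)$.

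The equality $\gw(G)=w(G)$ often determines the width without any chain being written down. One subgroup certifies a lower bound, and an upper bound follows once every nontrivial subgroup is seen to have a small nontrivial action. We close by recovering two values from~\cite{duff} in this way.

\begin{example}[Full-symmetric groups]\label{ex:sn}
Let $n\ge5$. Every nontrivial subgroup of $S_n$ acts nontrivially on $n$ points, so $w(S_n)\le n$. If the simple group $A_n$ has a proper subgroup of index $r$, then it embeds in $S_r$, so $r!\ge n!/2>(n-1)!$. Thus $\nu(A_n)\ge n$, and $\gw(A_n)=\gw(S_n)=n$.
\end{example}

\begin{example}[Five-point relative pose]
This problem from computer vision has $20$ solutions. Its monodromy group $G$ preserves a partition of them into $10$ pairs, and induces $S_{10}$ on the set of pairs~\cite[\S 4]{dkpr}. A nontrivial subgroup of $G$ either acts nontrivially on the $10$ pairs, or preserves each pair and acts nontrivially on one of them. Hence $w(G)\le10$ by~\eqref{eq:orbit}. Since $\gw(G)\ge\gw(S_{10})=10$ by \Cref{cor:monotone} and \Cref{ex:sn}, the problem has Galois width $10$.
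\end{example}

\begin{thebibliography}{99}

\bibitem{bk}
Y.~Burda and A.~Khovanskii.
\newblock Polynomials invertible in $k$-radicals.
\newblock arXiv:1209.5137, 2012.

\bibitem{duff}
T.~Duff.
\newblock A Galois-theoretic complexity measure for solving systems of algebraic equations.
\newblock arXiv:2503.17884, 2025.

\bibitem{issac}
T.~Duff.
\newblock Numerically computing Galois groups of minimal problems.
\newblock ISSAC 2025 tutorial, arXiv:2507.10407, 2025.

\bibitem{dkpr}
T.~Duff, V.~Korotynskiy, T.~Pajdla, and M.~H. Regan.
\newblock Galois/monodromy groups for decomposing minimal problems in 3D reconstruction.
\newblock \emph{SIAM J. Appl. Algebra Geom.}, 6(4), 2022.

\bibitem{duff-lee}
T.~Duff and K.~Lee.
\newblock Certifying Galois/monodromy actions via homotopy graphs.
\newblock arXiv:2603.17288, 2026.

\bibitem{garsia}
A.~Garsia.
\newblock Galoisian Galois theory.
\newblock arXiv:2204.07698, 2022.

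\bibitem{khovanskii26}
A.~Khovanskii.
\newblock A necessary condition for solvability by radicals.
\newblock arXiv:2604.08642, 2026.

\bibitem{kp}
L.~G. Kov\'acs and C.~E. Praeger.
\newblock On minimal faithful permutation representations of finite groups.
\newblock \emph{Bull. Austral. Math. Soc.}, 62:311--317, 2000.

\bibitem{luks}
E.~M. Luks.
\newblock Isomorphism of graphs of bounded valence can be tested in polynomial time.
\newblock \emph{J. Comput. System Sci.}, 25:42--65, 1982.

\bibitem{nhs}
D.~Nist\'er, R.~Hartley, and H.~Stew\'enius.
\newblock Using Galois theory to prove structure from motion algorithms are optimal.
\newblock In \emph{IEEE Conference on Computer Vision and Pattern Recognition}, 2007.

\bibitem{skopenkov}
A.~Skopenkov.
\newblock A short elementary proof of the insolvability of the equation of degree 5.
\newblock arXiv:1508.03317, 2015.

\end{thebibliography}

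\end{document}
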